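# Bidder-optimal core prices in one pass: a short proof of the fast core pricing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niazadeh, Hartline, Immorlica, Khani and Lucier proved that an ε-bidder-optimal core point of a combinatorial auction with $n$ bidders can be computed with $O(n\log(n/\varepsilon))$ calls to a winner determination oracle. We prove a stronger statement in a few lines: one pass over the bidders finds an exactly bidder-optimal core point with $n+1$ calls. No search is needed, because a single call gives the exact amount by which one bidder's utility can be raised. We also give a short proof of the guarantee for their water-filling algorithm itself. Both proofs are self-contained.

## 1. Setting and results

### The model

We use the model of [1]. The bidders are $N=\{1,\dots,n\}$. Bidder $i$ bids $b_i(B)\in[0,1]$ for each bundle $B$ of items, with $b_i(\emptyset)=0$. An allocation $x$ gives the bidders pairwise disjoint bundles $x_i$. The welfare of a coalition $T\subseteq N$ is

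$$w(T)=\max_x\sum_{i\in T}b_i(x_i).$$

For $z\in\mathbb R^N$, write $z(T)=\sum_{i\in T}z_i$, and define the *slack* of $T$ at $z$ by

$$s_T(z)=w(N)-w(T)-z(N\setminus T).$$

The **core** is the set of utility vectors $\pi\ge0$ with $s_T(\pi)\ge0$ for every $T\subseteq N$. The seller receives $w(N)-\pi(N)=s_\emptyset(\pi)$. The core contains $0$, since $w(T)\le w(N)$.

A core point $\pi$ is **ε-bidder optimal** if every core point $y\ge\pi$ satisfies $y_i\le\pi_i+\varepsilon$ for all $i$. If this holds with $\varepsilon=0$, then $\pi$ is **bidder optimal**.

The **oracle** takes truncations $z\ge0$ and returns

$$V(z)=\max_x\sum_{i\in N}\max\{b_i(x_i)-z_i,\,0\}.$$

In particular, $V(0)=w(N)$. The oracle also returns the *winner set* $\{i:b_i(x_i)>z_i\}$ of some maximizing $x$. As in [1], a bidder with zero truncated value is not a winner. Ties may be broken arbitrarily, and the winner set may be empty.

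Time means arithmetic operations and comparisons outside the oracle. Logarithms inside $O(\cdot)$ are taken to be at least 1.

### Previous results

The main theorem of [1] is the following.

> **Fast core pricing theorem.** For every $\varepsilon>0$, a deterministic algorithm computes an ε-bidder-optimal core point with $O(n\log(n/\varepsilon))$ oracle calls and $O(n^2\log(n/\varepsilon))$ additional time.

The introduction of [1] states it in this form. Theorem 1 of [1] states it for a particular algorithm, *water-filling*, which raises many utilities together and finds each step length by bisection. The proof there uses a two-way characterization of maximally binding constraints, a three-part invariant involving a growing family of ε-tight constraints, and a termination lemma. I know of no simpler published proof.

Cheng et al. [2] later replaced the bisection by constraint generation. With $k$ winners, they compute the exact leximin core point, which is bidder optimal, using at most $k(k+1)/2+1$ calls and $O(k^5)$ additional time. Their algorithm keeps both the outer water-filling loop and an inner search. Its quadratic bound does not imply the theorem above.

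### What is new

**Theorem 1.** *A deterministic algorithm computes an exactly bidder-optimal core point with $n+1$ oracle calls and $O(n^2)$ additional time. It uses only the values $V(z)$.*

This implies the fast core pricing theorem for all ε at once. The number of calls is that of the standard computation of VCG payments.

We also give a new proof of the algorithm-specific form of the theorem.

**Theorem 2** ([1, Theorem 1]). *The water-filling algorithm returns an ε-bidder-optimal core point with $O(n\log(n/\varepsilon))$ oracle calls and $O(n^2\log(n/\varepsilon))$ additional time.*

**Credit.** Identity (1) below is the standard basis of core constraint generation [3], and a version of it appears in [1]. Maximizing one coordinate at a time is the classical greedy method [4], which also underlies lexicographic allocations in cooperative games [5]. The idea of discounting a winner's price according to the seller's best alternative without that winner comes from the price-adjustment stage of ascending auctions; see Parkes and Ungar [6] and Lamy [7]. I do not claim these ideas. The contributions here are the observation that they give a short proof of the theorem of [1] in its own oracle model, with the error and the logarithm removed, and the direct analysis of water-filling in Section 4. No cited result is used in any proof.

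## 2. Two observations

**What the oracle computes.** For every $z\ge0$,

$$V(z)=\max_{T\subseteq N}\bigl(w(T)-z(T)\bigr),\quad\text{and the winner set attains the maximum.}\tag{1}$$

To see this, maximize $\sum_{i\in T}(b_i(x_i)-z_i)$ over pairs $(x,T)$. For fixed $x$, it is best to let $T$ index the positive terms, which gives $V(z)$ and the winner set. For fixed $T$, the best $x$ gives $w(T)-z(T)$.

**A coalition's slack limits the bidders outside it.** If $y$ is a core point, $y\ge\pi$ and $i\notin T$, then

$$y_i-\pi_i\ \le\ (y-\pi)(N\setminus T)\ =\ s_T(\pi)-s_T(y)\ \le\ s_T(\pi).\tag{2}$$

## 3. Proof of Theorem 1

Let $e_i$ be the $i$-th unit vector.

> **One-pass algorithm.** Set $\pi\leftarrow0$ and compute $w(N)=V(0)$. For $i=1,\dots,n$, set
> $$\pi_i\ \leftarrow\ w(N)-\pi(N)-V(\pi+e_i).$$
> Return $\pi$.

The initial vector is in the core. Suppose that $\pi$ is in the core when bidder $i$'s turn begins. At that moment $\pi_i=0$.

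Bids are at most 1, so $i$ is not a winner at $\pi+e_i$. By (1), therefore, $V(\pi+e_i)=\max_{T\not\ni i}\bigl(w(T)-\pi(T)\bigr)$. Hence the algorithm raises $\pi_i$ by

$$d=w(N)-\pi(N)-\max_{T\not\ni i}\bigl(w(T)-\pi(T)\bigr)=\min_{T\not\ni i}s_T(\pi)\ \ge\ 0.$$

This lowers the slack of each coalition omitting $i$ by $d$, and changes no other slack. So the new $\pi$ is in the core, and some coalition omitting $i$ has slack zero.

Utilities never decrease, so any core point $y$ that is coordinatewise at least the final output is also at least this $\pi$. By (2), $y_i=\pi_i$, which is the $i$-th coordinate of the output. This holds for every $i$, so the output is bidder optimal.

There are $n+1$ oracle calls, each with $O(n)$ additional work. ∎

This completes the proof of the fast core pricing theorem. The next section is needed only for the statement about water-filling specifically.

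## 4. Proof of Theorem 2

Here is Algorithm 1 of [1], with its Core-Search subroutine written out. The vector $\mathbf 1_S$ is the indicator of $S$, and $z$ is the vector called $\bar\pi$ in [1].

> **Water-filling.** Start with $\pi=z=0$ and $S=N$, and repeat:
>
> 1. Let $T$ be the winner set at $z$. Set $S\leftarrow S\cap T$. If $S=\emptyset$, return $\pi$.
> 2. Set $\ell\leftarrow0$ and $h\leftarrow1$. While $h-\ell>\varepsilon/|S|$, let $m=(\ell+h)/2$ and $u=\pi+m\mathbf 1_S$, and test whether $w(N)-u(N)\ge V(u)$. If so, set $\ell\leftarrow m$; otherwise set $h\leftarrow m$.
> 3. Set $(\pi,z)\leftarrow(\pi+\ell\mathbf 1_S,\ \pi+h\mathbf 1_S)$.

Since $s_T(u)=w(N)-u(N)-\bigl(w(T)-u(T)\bigr)$, identity (1) shows that the winner set at any point has the smallest slack there. It also shows that the test in step 2 is exactly membership of $u$ in the core. So, by construction, $\pi$ stays in the core and never decreases, and we always have $z\ge\pi$ and $(z-\pi)(N)\le\varepsilon$.

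**Running time.** Every execution of step 1 after the first removes a bidder from $S$. There are two cases for the preceding bisection.

- If it ended with $h=1$, then $z_i\ge1$ for all $i\in S$, so no member of $S$ is a winner.
- If it ended with $h<1$, then $z$ failed the test, so $s_T(z)<0\le s_T(\pi)$. Thus $z$ and $\pi$ differ at some bidder outside $T$. They differ only on $S$, so that bidder is in $S$ and is removed.

Hence step 1 runs at most $n+1$ times, and there are at most $n$ bisections. Each bisection makes $O(\log(n/\varepsilon))$ calls, and each call comes with $O(n)$ additional work. This gives both bounds.

**Optimality.** Let $\pi^*$ be the output, let $y\ge\pi^*$ be a core point, and fix a bidder $i$. Take $\pi,z,T$ at the moment when $i$ is removed from $S$. Then $i\notin T$ and $\pi\le\pi^*\le y$. Since $T$ has the smallest slack at $z$, we have $s_T(z)\le s_N(z)=0$. By (2),

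$$y_i-\pi_i^*\ \le\ y_i-\pi_i\ \le\ s_T(\pi)\ =\ s_T(z)+(z-\pi)(N\setminus T)\ \le\ \varepsilon.\qquad∎$$

## 5. Remarks

**Why the search disappears.** When the utilities of a set $S$ rise together, the slack of $T$ falls at rate $|S\setminus T|$. The largest feasible step is then a minimum of *ratios*, which the oracle does not return. This is why [1] and [2] search for it. For a single bidder every rate is 0 or 1, so the step is a minimum of slacks, and one call returns it.

**Why the invariants disappear.** In Section 4, each bidder is bounded once, when that bidder leaves $S$. The bound comes from comparing the winner set with the coalition $N$. No family of nearly tight constraints has to be maintained, and the optimality argument does not need $z$ to lie outside the core.

This also covers a boundary case missed by Proposition 1(1) of [1], which asserts that $z$ lies outside the core after every bisection. With one bidder who bids 1 for a single item, the bisection ends with $z=1$, which is in the core.

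**Payments.** Given a welfare-maximizing allocation $x^*$ and a core point $\pi$, bidder $i$ pays $b_i(x_i^*)-\pi_i$. This is nonnegative, because the constraint for $N\setminus\{i\}$ gives $\pi_i\le w(N)-w(N\setminus\{i\})\le b_i(x_i^*)$.

**Only winners need a turn.** The winner set $W$ of the first call has $s_W(0)=0$. By (2), every core point vanishes outside $W$. The one-pass algorithm may therefore skip those bidders, and then it uses only $|W|+1$ calls.

**The two algorithms can select different points.** Suppose bidders 1 and 2 bid $0.6$ for different items, and bidder 3 bids $1$ for the pair. One pass returns the utilities $(0.2,0,0)$, while water-filling with small ε returns approximately $(0.1,0.1,0)$. The one-pass rule favors early bidders, and no claim is made that the experimental revenue and fairness findings of [1] carry over to it.
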